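# Jones' representations of braid groups and Thompson's groups: equivalence, irreducibility and finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Wan introduced a finitely generated group $B_{\vec F}$ containing all braid groups and the oriented Thompson group $\vec F$. They showed that one coefficient of its Temperley–Lieb representation agrees on $\vec F$ with one coefficient of Jones' representation $\pi_J$. We identify the whole of $\pi_J$ with an explicit submodule of their representation. We prove that $\pi_J$ is irreducible on its entire Hilbert space, already on $\vec F$, at every parameter where it is unitary. We also extend the unification from $\vec F$ to $F$ and $T$, and show that $B_{\vec F}$ is of type $F_\infty$.

## 1. Introduction

### Previous results

Jones [J2] constructed a representation $\pi_J$ of Thompson's groups $F\subset T$ on a direct limit $\mathcal V$ of Temperley–Lieb modules. The coefficient of a distinguished vector $\xi$ is the normalized Kauffman bracket of a link attached to the group element. On the oriented subgroup $\vec F\subset F$ it is the normalized Jones polynomial (see also [AC]).

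Luo and Wan [LW] defined a group $B_{\vec F}$, an embedding $\iota:\vec F\to B_{\vec F}$, and a representation $J_{\vec F}$ extending Jones' braid representations $J_n:Br_n\to TL_n$. Their main theorem [LW, Theorem 1.4] is
$$\langle\pi_J(g)\xi,\xi\rangle=\langle J_{\vec F}(\iota(g))1,1\rangle\qquad(g\in\vec F).\tag{1}$$
They also proved that $B_{\vec F}$ is generated by seven elements [LW, Theorem 1.5 and §6].

Jones suggested in [J3] that the unitary representations of [J2] "could all be irreducible". Irreducibility is known for certain quasi-regular representations [GS, AN], and for cyclic representations coming from trivalent categories (Jones [J3] and, most recently, Aiello [A]). For the representation $\pi_J$ that produces the Jones polynomial, I know of no earlier irreducibility result, even on the cyclic $F$-subspace of $\xi$.

### New results

Let $D$ be the set of dyadic rationals in $(0,1)$, and let $D_+\subset D$ consist of those with odd binary digit sum. Write $Br(X)$ and $TL(X)$ for the braid group and the Temperley–Lieb algebra with strands indexed by an ordered set $X$. Then $B_{\vec F}=Br(D)\rtimes\vec F$. Modulo vectors orthogonal to everything, $J_{\vec F}$ is the representation on $TL(D)$ given by
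$$\lambda(bg)z=J(b)\,g(z)\qquad(b\in Br(D),\ g\in\vec F).$$
Details are in §2.

**Theorem A (equivalence).** *There is an explicit form-preserving isomorphism of $\mathbb Z[A^{\pm1}]$-modules $U:TL(D_+)\to\mathcal V$ with $U(1)=\xi$ and*
$$\pi_J(g)\,U=U\,\lambda(\iota(g))\qquad(g\in\vec F).$$
*In particular, $\langle\pi_J(g)Uz,Uz'\rangle=\langle J_{\vec F}(\iota(g))z,z'\rangle$ for all $z,z'\in TL(D_+)$.*

This accounts for every coefficient of $\pi_J|_{\vec F}$. Equation (1) is the case $z=z'=1$.

Put $\delta=-A^2-A^{-2}$. Call a complex number $A$ *admissible* if $|A|=1$ and
$$|\delta|\in\{2\cos(\pi/r):r\ge3\}\cup\{2\}.$$
These are exactly the points of the unit circle, with $\delta\neq0$, at which the Markov trace is positive semidefinite on all $TL_n$ [J1, W]. For admissible $A$, let $\mathcal H$ be the Hilbert space obtained from $\mathcal V$ by dividing out null vectors and completing.

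**Theorem B (irreducibility).** *For every admissible $A$, the group $\vec F$ acts irreducibly on all of $\mathcal H$ under $\pi_J$. Hence so do $F$ and $T$.*

This confirms Jones' suggestion for his Kauffman bracket representations. It shows that the normalized Jones polynomial is a *pure* positive definite function on $\vec F$.

Together, Theorems A and B make the unification work in both directions. The Thompson representation is a restriction of the dyadic braid representation on $TL(D_+)$. Conversely, on the completion of $TL(D_+)$, every braid operator $\lambda(b)$ with $b\in Br(D_+)$ is a strong limit of linear combinations of the Thompson operators $U^{-1}\pi_J(g)U$.

**Theorem C (all of $F$ and $T$).** *Let $B_T=Br(D\cup\{0\})\rtimes T$. Jones' representation of $T$ extends to a form-preserving representation $\Pi$ of $B_T$ on the same space $\mathcal V$. For every $n$ there are an embedding $Br_n\to B_T$ and a form-preserving embedding $TL_n\to\mathcal V$, with $1\mapsto\xi$, which intertwine $J_n$ with $\Pi$.*

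Thus the single function $\langle\Pi(\cdot)\xi,\xi\rangle$ restricts to Jones' function on $F$ and $T$, and to the Markov trace on every braid group.

**Theorem D (finiteness).** *The groups $B_{\vec F}$, $Br(D)\rtimes F$ and $B_T$ are of type $F_\infty$. In particular, they are finitely presented. The minimal number of generators of $B_{\vec F}$ is exactly four.*

The similar group $Br(\mathbb Z)\rtimes\mathbb Z$ is finitely generated but not finitely presented (Degenhardt; see [GLU]). The group $B_T$ is closely related to the braided Higman–Thompson groups, which are known to be of type $F_\infty$ [GLU], so I claim no novelty for that case of Theorem D.

## 2. Setting

### 2.1 Diagrams

Scalars are $\mathbb Z[A^{\pm1}]$, or $\mathbb C$ when $A$ is admissible. Values of forms may involve $\delta^{-1}$.

Let $\mathcal T(m,n)$ be the module of Temperley–Lieb diagrams with $m$ top points and $n$ bottom points. In a product $xy$, the diagram $y$ is on top. We write $\otimes$ for juxtaposition and $1_n$ for $n$ vertical strands, with $1=1_1$ inside tensor products. The cap $\cap\in\mathcal T(0,2)$ and the cup $\cup\in\mathcal T(2,0)$ satisfy $\cup\cap=\delta$. Put $e=\cap\cup$.

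Tangles are evaluated by the Kauffman bracket. Let $\sigma$ be the crossing whose strand from top left to bottom right passes behind. Then
$$\sigma^{\pm1}=A^{\pm1}1_2+A^{\mp1}e,\qquad \sigma^{\pm1}\cap=-A^{\mp3}\cap .$$
We usually denote a braid $b$ and its image $J(b)$ by the same letter.

On $TL_n=\mathcal T(n,n)$, let $\operatorname{tr}$ be $\delta^{-n}$ times the closure, and put $\langle x,y\rangle=\operatorname{tr}(y^*x)$. Here $*$ reflects diagrams in a horizontal line and sends $A$ to $A^{-1}$. So $b^*=b^{-1}$ for braids.

Let $\top$ be the linear anti-automorphism of $TL_n$ fixing every $e_i$. On tangles it is the half-turn about a horizontal axis in the page. It fixes $\sigma_i$, preserves $\operatorname{tr}$, and commutes with $*$.

### 2.2 Strands indexed by an ordered set

For a finite ordered set $P$, put $TL(P)=TL_{|P|}$ and $Br(P)=Br_{|P|}$. For $P\subset Q$ and $x\in TL(P)$, define $x^{\rm b},x^{\rm f}\in TL(Q)$ by adding vertical strands at $Q\setminus P$ *behind* $x$ and *in front of* $x$, respectively.

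Both maps are conjugate by a braid to $x\mapsto x\otimes1_{|Q|-|P|}$. They are therefore injective, trace-preserving $*$-homomorphisms. Also
$$(x^{\rm b})^\top=(x^\top)^{\rm f}.$$

For a linearly ordered set $X$, let $TL(X)$ and $Br(X)$ be the direct limits over finite subsets under $x\mapsto x^{\rm b}$. The group $Br(X)$ is generated by the band generators $\sigma_{ab}=\sigma_{ba}\in Br(\{a,b\})$ of [BKL]. They satisfy
$$\sigma_{ab}\sigma_{bc}=\sigma_{ac}\sigma_{ab}=\sigma_{bc}\sigma_{ac}\qquad(a<b<c).\tag{2}$$
In $Br_m$, the element $\Delta=\sigma_1\cdots\sigma_{m-1}$ satisfies
$$\Delta\sigma_{ij}\Delta^{-1}=\sigma_{i+1,j+1}\qquad(\text{indices mod }m).\tag{3}$$
Hence any bijection $g$ of $X$ that preserves the cyclic order acts on $Br(X)$ by $\sigma_{ab}\mapsto\sigma_{g(a)g(b)}$.

In this notation, Luo and Wan's algebra is $TL_{\vec F}=\bigoplus_{g\in\vec F}TL(D)\,g$. Their operator $J_{\vec F}(bg)$ is left multiplication by $J(b)g$, and their form is $\langle zg,z'h\rangle=\operatorname{tr}(z'^*z)$. The map $zg\mapsto z$ preserves the form and intertwines $J_{\vec F}$ with $\lambda$.

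### 2.3 Trees and Jones' representation

We identify a finite binary tree $t$ with a standard dyadic partition of $[0,1]$. Suppose $t$ has $n$ leaves. The left endpoint and the midpoint of the $i$th leaf form the $i$th *cell*. The $2n$ points in the cells form the set $\mathcal E(t)$.

Call a dyadic point *positive* if it lies in $D_+$, and *negative* otherwise. Each cell contains one point of each sign, so $P_t=\mathcal E(t)\cap D_+$ has $n$ points.

The sign of a leaf is the sign of its midpoint. The signs of the leaves, from left to right, form the *word* of $t$. The one-leaf tree has word $+$, and splitting a leaf replaces its sign $\varepsilon$ by $\varepsilon\bar\varepsilon$, where $\bar\varepsilon=-\varepsilon$. The group $\vec F$ consists of the elements of $F$ represented by two trees with the same word.

Jones' tangle $R\in\mathcal T(1,3)$ is a cap passing in front of a vertical strand:
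$$R=(1\otimes\sigma^{-1})(\cap\otimes1)=A^{-1}(\cap\otimes1)+A\,(1\otimes\cap).\tag{4}$$
It satisfies $R^*R=\delta$.

Put $H_t=\mathcal T(0,2n)$, with endpoints indexed by $\mathcal E(t)$ and form $\langle x,y\rangle=\delta^{-n}y^*x$. If $t'$ is obtained by splitting leaf $i$, the connecting map $H_t\to H_{t'}$ is
$$R_i=1_{2i-1}\otimes R\otimes1_{2n-2i}.$$
It preserves the form. The direct limit is $\mathcal V$, and $[t,x]$ denotes the class of $x\in H_t$.

If $g\in F$ has domain tree $t$ and range tree $u$, then
$$\pi_J(g)[t,x]=[u,x].$$
The vector $\xi$ is the class of $\cap$ at the one-leaf tree. Its representative in $H_t$ is denoted $\Omega_t$.

The cap added by $R_i$ lies in front of everything, so it slides over any tangle:
$$R_i\,a=a^{\rm f}R_i\qquad\big(a\in TL(\mathcal E(t))\big).\tag{5}$$

Finally, let $C_n=\cap^{\otimes n}$, and let $N_n$ be the diagram of $n$ nested caps. At the two-leaf tree, $\xi$ is represented by
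$$Y=(1\otimes R)\cap=A\,C_2+A^{-1}N_2.\tag{6}$$

## 3. Proof of Theorem A

We first unwind the definition of $\iota$ in [LW, §4]. The tangle $\Omega_t$ joins each $a\in P_t$ to a negative point $\bar a$. Define a braid $K_t\in Br_n$ as follows. The strand starting at $a$ descends to a row of its own, moves horizontally to $\bar a$ in front of all other strands, and descends again. Points with longer binary expansions have lower rows.

The braid $K_t$ is the upper half of Luo and Wan's grid braid, and the lower half is the reflection of such a braid. So if $g\in\vec F$ has domain tree $t$ and range tree $u$, then
$$\iota(g)=c(g)\,g,\qquad c(g)=K_u^{-1}K_t\in Br(P_u).\tag{7}$$

**Lemma 3.1.** *If $t'$ is obtained from $t$ by splitting leaf $i$, then $K_{t'}=\sigma_iK_t^{\rm b}$, where the superscript refers to $P_t\subset P_{t'}$.*

*Proof.* The new horizontal segment lies inside leaf $i$. No lower segment meets the interior of that leaf, so we may move the new row to the bottom.

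The new strand descends behind all the others. Just above its row it lies immediately to the right of the negative point of the old cell $i$, so it is in position $i+1$.

If the leaf is positive, the new strand starts in position $i$ and crosses nothing in its row. If the leaf is negative, it starts in position $i+1$, and in its row it passes in front of one strand to reach position $i$. In both cases the braid is $\sigma_iK_t^{\rm b}$. ∎

Let $\rho_t:TL(P_t)\to TL(\mathcal E(t))$ be the map $y\mapsto y^{\rm f}$. It places $y$ on the positive strands, behind the negative ones. As a map $TL_n\to TL_{2n}$, it depends only on the word of $t$.

**Lemma 3.2.** *The map $y\mapsto\rho_t(y)C_n$ is a form-preserving isomorphism $TL_n\to H_t$.*

*Proof.* Build a braid $w$ in two stages.

1. In each cell whose negative point is on the left, exchange the two strands, with the negative one in front.
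2. For $j=n-1,\dots,1$ in turn, move the $j$th negative strand rightwards to position $2n+1-j$, in front of everything it passes.

The first stage multiplies $C_n$ by a power $\kappa$ of $-A^3$. The second turns $C_n$ into $N_n$. So $wC_n=\kappa N_n$.

In $w$, the positive strands do not cross one another, and they pass behind the negative strands. Hence $w\rho_t(y)=(y\otimes1_n)w$, and
$$\rho_t(y)C_n=\kappa\,w^{-1}(y\otimes1_n)N_n .$$
The map $y\mapsto(y\otimes1_n)N_n$ is a bijection on diagram bases, and $N_n^*(y\otimes1_n)N_n$ is the closure of $y$. Since $\kappa^*\kappa=1$ and $w^*=w^{-1}$, the lemma follows. ∎

**Lemma 3.3.** $\Omega_t=\rho_t(K_t^\top)\,C_n$.

*Proof.* This is clear for the one-leaf tree. Let $t'$ be obtained by splitting leaf $i$ of $t$. We first show
$$R_iC_n=\rho_{t'}(\sigma_i)C_{n+1}.\tag{8}$$
Only the four points of the two new cells are involved. By (6), it suffices to show $\rho(e)C_2=N_2$ on those four points.

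If leaf $i$ is positive, their signs are $-++-$. Then $\rho(e)=e_2$, and $e_2C_2=N_2$.

If leaf $i$ is negative, their signs are $+--+$. Then $\rho(e)=w^{-1}e_2w$ with $w=\sigma_1\sigma_3^{-1}$. We have $wC_2=(-A^{-3})(-A^3)C_2=C_2$. Also $w^{-1}N_2=N_2$, because $e_1N_2=e_3N_2$. This proves (8).

By induction, (5), (8) and Lemma 3.1,
$$\Omega_{t'}=R_i\,\rho_t(K_t^\top)C_n=\rho_{t'}\big((K_t^{\rm b})^\top\big)R_iC_n=\rho_{t'}\big((K_t^{\rm b})^\top\sigma_i\big)C_{n+1}=\rho_{t'}(K_{t'}^\top)C_{n+1}.\qquad∎$$

Now define $U_t:TL(P_t)\to H_t$ by
$$U_t(z)=\rho_t(z^\top)\,\Omega_t=\rho_t\big((K_tz)^\top\big)C_n.\tag{9}$$
The second expression and Lemma 3.2 show that $U_t$ is a form-preserving isomorphism. The first expression and (5) give $R_iU_t(z)=U_{t'}(z^{\rm b})$. Since $\bigcup_tP_t=D_+$, the maps $U_t$ assemble into a form-preserving isomorphism $U:TL(D_+)\to\mathcal V$ with $U(1)=\xi$.

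Let $g\in\vec F$ and $z\in TL(D_+)$. Choose a tree pair $(t,u)$ for $g$ with $z\in TL(P_t)$. The trees have the same word, so $\rho_t=\rho_u$. By (9) and (7),
$$\pi_J(g)Uz=\big[u,\rho_u((K_tz)^\top)C_n\big]=\big[u,U_u(K_u^{-1}K_tz)\big]=U\lambda(\iota(g))z .$$
This proves Theorem A. ∎

## 4. Proof of Theorem B

Fix an admissible $A$. The forms on the modules $H_t$ are positive semidefinite by Lemma 3.2. Let $\mathcal H_t\subset\mathcal H$ be the finite-dimensional image of $H_t$, and let $Q_t$ be the orthogonal projection onto it.

The idea of using weak limits comes from Jones [J3] and Aiello [A], whose irreducibility proofs take powers of a fixed element. We use instead sequences that expand a smaller and smaller interval onto a fixed leaf. Their limits create caps.

### 4.1 Creating a cap by a weak limit

The *right vine* of length $k$ is the tree obtained by splitting the last leaf $k$ times. Attaching it to a leaf applies a tangle $\Lambda_k\in\mathcal T(1,2k+1)$ to the midpoint strand, where
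$$\Lambda_0=1,\qquad\Lambda_k=(1_2\otimes\Lambda_{k-1})R .$$

**Lemma 4.1.** *For $k\ge1$, we have $(\Lambda_k^*\otimes1_2)\Lambda_{k+1}=-A^3\delta^{k-1}(1\otimes\cap)$.*

*Proof.* For $w\in\mathcal T(1,3)$, let $E(w)=(\cup\otimes1_2)(1\otimes w)\cap$ be its left partial closure. Expanding $R$ and $R^*$ by (4) gives
$$(R^*\otimes1_2)(1_2\otimes w)R=(\delta+A^2+A^{-2})\,w+1\otimes E(w)=1\otimes E(w).$$
So the tangles $w_k=(\Lambda_k^*\otimes1_2)\Lambda_{k+1}$ satisfy $w_0=R$ and $w_k=1\otimes E(w_{k-1})$. The lemma follows from
$$E(R)=(A^{-1}+A\delta)\cap=-A^3\cap,\qquad E(1\otimes\cap)=\delta\,\cap .\qquad∎$$

Let $u$ be a tree with $n$ leaves. Let $t$ be any tree whose word is obtained from the word of $u$ by inserting one letter at a position $i\ge2$. The tree $t$ need not refine $u$.

For a forest $f$ with $n$ roots, let $uf$ be $u$ with $f$ attached to its leaves. Let $tf$ be $t$ with $f$ attached to its leaves other than leaf $i$. Define
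$$V[uf,x]=[tf,\ x\text{ with a cap inserted in the cell of the extra leaf}].$$
This is compatible with enlarging $f$. It is isometric, because the extra loop cancels the extra factor $\delta^{-1}$ in the form. So $V$ extends to an isometry of $\mathcal H$.

**Proposition 4.2.** *The operator $-A^3\delta^{-1}V$ is a weak limit of operators in $\pi_J(\vec F)$.*

*Proof.* Define $g_k\in F$ by the following tree pair. The domain is $u$ with a right vine of length $k+1$ attached at leaf $i-1$. The range is $t$ with a right vine of length $k$ attached at leaf $i-1$.

The leaves of a right vine have alternating signs. So the two words agree, except possibly where the last leaf of the longer vine is matched with leaf $i$ of $t$. They agree there for one parity of $k$. Restrict to that parity, so that $g_k\in\vec F$.

Let $v,v'\in\mathcal V$. For a suitable forest $f$ and tree $r$, the vector $v$ is represented at $uf$, and $v'$ is represented at $tf$ with $r$ attached to the extra leaf. Replacing $(u,t)$ by $(uf,tf)$ leaves $V$ unchanged. For large $k$ it only reindexes the sequence $g_k$, by the length of the rightmost branch of the $(i-1)$st tree of $f$.

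We may therefore assume that $v=[u,x]$ and $v'=[t_r,y]$, where $t_r$ is $t$ with $r$ attached at leaf $i$. Let $m$ be the number of leaves of $r$, and let $\Gamma\in\mathcal T(1,2m-1)$ be the tangle that attaches $r$.

Compute at the tree $t_r$ with the vine of length $k$ attached, which has $n+m+k$ leaves. The tangles $\Gamma$ and $\Lambda_k^*$ act on different strands. Suppressing the other vertical strands, Lemma 4.1 gives, for $k\geq1$,
$$\begin{aligned}\langle\pi_J(g_k)v,v'\rangle&=\delta^{-n-m-k}\,y^*(1_2\otimes\Gamma)(\Lambda_k^*\otimes1_2)\Lambda_{k+1}\,x\\&=-A^3\delta^{-1}\cdot\delta^{-n-m}\,y^*(1_2\otimes\Gamma)(1\otimes\cap)\,x\\&=-A^3\delta^{-1}\langle Vv,v'\rangle .\end{aligned}$$
The image of $\mathcal V$ is dense and the operators $\pi_J(g_k)$ are unitary, so weak convergence follows. ∎

### 4.2 The commutant

**Lemma 4.3** (compare [LW, Lemma 6.1]). *Every word beginning with $+-$ is the word of a tree.*

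*Proof.* Use induction on the length, starting from the two-leaf tree. If some letter in position at least $3$ differs from its predecessor, delete it. Otherwise the word is $+-\cdots-$, and we delete its second letter. The shorter word still begins with $+-$, and splitting one leaf restores the deleted letter. ∎

Let $Z$ be a bounded self-adjoint operator commuting with $\pi_J(\vec F)$. We must show that $Z$ is a scalar.

Put $Z_t=Q_tZ|_{\mathcal H_t}$, regarded as an operator on $\mathcal T(0,2n)$ modulo null vectors. If $t$ and $u$ have the same word, an element of $\vec F$ maps $[t,x]$ to $[u,x]$ for all $x$. Hence $Z_t$ depends only on the word $s$ of $t$, and we write $Z_s$ for it.

Let $a,b$ be words, possibly empty, and let $x\in\mathcal T(2|a|,2|b|)$. Call $x:a\to b$ *good* if
$$Z_{pbq}\,(1_{2|p|}\otimes x\otimes1_{2|q|})=(1_{2|p|}\otimes x\otimes1_{2|q|})\,Z_{paq}$$
for every word $q$ and every word $p$ beginning with $+-$.

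Good morphisms are closed under linear combinations, composition, and adding vertical cells on either side. They are also closed under $*$. Indeed, each $Z_s$ is self-adjoint, and the Hilbert space adjoint of $x$ is a power of $\delta$ times $x^*$.

**Step 1. If a tree $r$ has word $s$, then $\Omega_r:\emptyset\to s$ and $\Omega_r:\emptyset\to\bar s$ are good.** Here $\bar s$ is $s$ with all signs changed.

Given $p$, $q$ and a sign $\varepsilon$, choose trees $u$ and $t$ with words $pq$ and $p\varepsilon q$. Let $V$, $t_r$ and $m$ be as in §4.1. The word of $t_r$ is $psq$ or $p\bar sq$, according to $\varepsilon$.

The isometry $V$ maps $\mathcal H_u$ into $\mathcal H_{t_r}$ by the tangle $j=1_{2|p|}\otimes\Omega_r\otimes1_{2|q|}$. Moreover,
$$V^*[t_r,y]=\delta^{-m}[u,j^*y].$$
To see this, pair both sides with any $[uf,x]$ and note that the tangles attaching $f$ do not involve the strands of $\Omega_r$.

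Thus $V\mathcal H_u\subset\mathcal H_{t_r}$ and $V^*\mathcal H_{t_r}\subset\mathcal H_u$, which gives $Q_{t_r}V=VQ_u$. By Proposition 4.2, $ZV=VZ$. Hence $Z_{t_r}\,j=j\,Z_u$, as required.

**Step 2. The tangle $1\otimes R:\varepsilon\to\varepsilon\bar\varepsilon$ is good for both signs $\varepsilon$.**

Apply Step 1 to the right vines of lengths $0$, $1$ and $2$. It shows that
$$\cap:\emptyset\to\varepsilon,\qquad Y:\emptyset\to\varepsilon\bar\varepsilon,\qquad Y'=(1_3\otimes R)Y:\emptyset\to\bar\varepsilon\varepsilon\bar\varepsilon$$
are good. Expanding by (6),
$$(Y^*\otimes1_2)(1_2\otimes Y)=1_2+(\delta+A^2+A^{-2})\,e=1_2 .$$
Therefore
$$1\otimes R=(Y^*\otimes1_4)(1_2\otimes Y').$$
The right side is a composite of good morphisms $\varepsilon\to\varepsilon\bar\varepsilon\varepsilon\bar\varepsilon\to\varepsilon\bar\varepsilon$.

**Step 3. Each $Z_s$ commutes with $e_j$ for all $j\ge5$.**

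By Step 2, the morphism
$$(\cup\otimes1_2)(1\otimes R)=A^{-1}1_2+Ae:\ \varepsilon\to\bar\varepsilon$$
is good. So is $e=\cap\cup:\varepsilon\to\emptyset\to\bar\varepsilon$. Hence $1_2:\varepsilon\to\bar\varepsilon$ is good, and goodness does not depend on the sign labels.

By (4),
$$1\otimes R=A^{-1}(1\otimes\cap\otimes1)+A\,(1_2\otimes\cap).$$
So $1\otimes\cap\otimes1$ is good, and composing it with its reflection shows that $1\otimes e\otimes1$ is good. The tangles $e$ and $1\otimes e\otimes1$ give all the generators $e_j$ lying to the right of the first two cells.

**Step 4. Every $Z_t$ is a scalar.**

Let $t$ have $n$ leaves. Every element of $H_t$ has the form $\hat x=(1\otimes x)\cap$ with $x\in\mathcal T(1,2n-1)$. For two such elements $x,y$, put
$$a=1\otimes xy^*\in TL(\mathcal E(t)).$$
Since $\mathcal T(1,1)$ consists of scalars, $a\hat z=\delta^{n-1}\langle\hat z,\hat y\rangle\,\hat x$. So these operators span $\operatorname{End}(\mathcal H_t)$.

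Obtain $t'$ from $t$ by splitting the first leaf and then splitting the new first leaf. All points of $\mathcal E(t)\setminus\{0\}$ have position at least $5$ in $\mathcal E(t')$. Hence $a^{\rm f}\in TL(\mathcal E(t'))$ is a polynomial in the $e_j$ with $j\ge5$. By Step 3 it commutes with $Z_{t'}$.

By (5), the operator $a^{\rm f}$ and its adjoint both preserve $\mathcal H_t$, and $a^{\rm f}$ acts there as $a$. Compressing to $\mathcal H_t$ shows that $Z_t$ commutes with $a$. So $Z_t$ is a scalar.

Since $\xi\in\mathcal H_t$ is a unit vector, this scalar is $\langle Z\xi,\xi\rangle$ for every $t$. The spaces $\mathcal H_t$ form a directed family with dense union, so $Z$ is a scalar. This proves Theorem B. ∎

## 5. Proof of Theorem C

Let $\operatorname{rot}$ be the rotation of $\mathcal T(0,m)$ that carries the last endpoint over the top to the first position:
$$\operatorname{rot}\big((x\otimes1)\cap\big)=(1\otimes x)\cap\qquad(x\in\mathcal T(1,m-1)).$$
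Suppose $g\in T$ maps the leaves of $t$ to those of $u$ with a cyclic shift by $j$. Jones' action is then $\pi_J(g)[t,x]=[u,\operatorname{rot}^{2j}x]$.

For a braid $b$, let $\mu(b)$ be the braid with every crossing switched. The map $\mu$ is an involutive automorphism of $Br_m$, and $\mu(b^{\rm b})=\mu(b)^{\rm f}$. By (5), the formula
$$\Pi(b)[t,x]=[t,\mu(b)x]\qquad(b\in Br(\mathcal E(t)))$$
defines a form-preserving action of $Br(D\cup\{0\})$ on $\mathcal V$.

The braid $\mu(\Delta)$ moves the last strand to the first position behind all the others. Hence
$$\mu(\Delta)(x\otimes1)\cap=(1\otimes x)\sigma^{-1}\cap=-A^3(1\otimes x)\cap .$$
So $\operatorname{rot}$ is a scalar multiple of $\mu(\Delta)$. Applying $\mu$ to (3) now gives
$$\pi_J(g)\,\Pi(\sigma_{ab})\,\pi_J(g)^{-1}=\Pi(\sigma_{g(a)g(b)})\qquad(g\in T).$$
Therefore $\Pi(bg)=\Pi(b)\pi_J(g)$ is a representation of $B_T$ extending $\pi_J$.

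Choose $P\subset D_+$ with $n$ points, and embed $Br_n$ in $B_T$ by $\beta\mapsto\mu(\beta)\in Br(P)$. Then $\beta$ acts on $\mathcal V$ as $J_n(\beta)^{\rm f}$. The map
$$TL_n\to\mathcal V,\qquad y\mapsto y^{\rm f}\xi=U(y^\top),$$
intertwines left multiplication by $J_n(\beta)$ with this action. It is injective and form-preserving by Theorem A. ∎

## 6. Proof of Theorem D

We prove a general criterion.

**Theorem 6.1.** *Let $G$ act on a linearly ordered set $X$, preserving the cyclic order. Suppose that $G$ has finitely many orbits on $k$-element subsets for every $k$, and that the stabilizer of every finite subset, including the empty set, is of type $F_\infty$. Then $Br(X)\rtimes G$ is of type $F_\infty$.*

Let $P$ be a finite ordered set. For $S=\{s_1<\dots<s_k\}\subset P$, put $\Delta_S=\sigma_{s_1s_2}\cdots\sigma_{s_{k-1}s_k}$. For a noncrossing partition $\nu$ of $P$, let $\Delta_\nu$ be the product of the commuting elements $\Delta_S$ over its blocks. The exponent sum of $\Delta_\nu$ is the *rank* of $\nu$, which is $|P|$ minus the number of blocks. Order partitions by refinement, with least element $0$.

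We use three published facts.

- **(a)** Let $\mathcal K(P)$ be the simplicial complex with vertex set $Br(P)$ and simplices $\{b,b\Delta_{\nu_1},\dots,b\Delta_{\nu_k}\}$, where $0<\nu_1<\dots<\nu_k$ are noncrossing partitions. Then $\mathcal K(P)$ is contractible ([Bra]; [CMW, Theorem 3.1]).
- **(b)** The noncrossing partition lattice is shellable [Bj, ABW]. In particular, if $\nu$ has rank $m\ge2$, the order complex $L_\nu$ of the open interval $(0,\nu)$ is $(m-3)$-connected.
- **(c)** Suppose a group acts on an $(m-1)$-connected complex with finitely many orbits of cells, and all cell stabilizers are of type $F_\infty$. Then the group is of type $F_m$ [Bro].

*Proof of Theorem 6.1.* Adding singleton blocks gives inclusions $\mathcal K(P)\subset\mathcal K(Q)$ for $P\subset Q$. By (a), the directed union $\mathcal K$ over finite subsets of $X$ is contractible.

The vertices of a simplex are totally ordered by exponent sum. Call the difference between the largest and smallest exponent sums the *rank* of the simplex. Let $\mathcal K_m$ be the subcomplex of simplices of rank at most $m$.

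*Connectivity.* Let $\nu$ have rank $m\ge2$. The simplices with first vertex $b$ and last vertex $b\Delta_\nu$, together with their faces, form the join of an edge with $L_\nu$. This join is contractible. It meets $\mathcal K_{m-1}$ in the suspension of $L_\nu$, which is $(m-2)$-connected by (b). Different such joins meet only inside $\mathcal K_{m-1}$.

Hence the pair $(\mathcal K_m,\mathcal K_{m-1})$ is $(m-1)$-connected. It follows that $(\mathcal K,\mathcal K_m)$ is $m$-connected. Since $\mathcal K$ is contractible, $\mathcal K_m$ is $(m-1)$-connected.

*The action.* By (3), cyclic rotation of $S$ acts on $Br(S)$ as conjugation by $\Delta_S$, so it fixes $\Delta_S$. Thus $g(\Delta_\nu)=\Delta_{g\nu}$ for $g\in G$. The formula $(bg)\cdot v=b\,g(v)$ therefore defines a simplicial action of $Br(X)\rtimes G$ on $\mathcal K$. It preserves each $\mathcal K_m$ and the order of the vertices of each simplex.

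*Orbits.* Every simplex of $\mathcal K_m$ is a translate of one of the form $\{1,\Delta_{\nu_1},\dots,\Delta_{\nu_k}\}$. Let $S$ be the union of the nonsingleton blocks of $\nu_k$, with $S=\emptyset$ if $k=0$. Then $|S|\le2m$, and each $S$ supports only finitely many chains of partitions. So $\mathcal K_m$ has finitely many orbits of simplices.

*Stabilizers.* The stabilizer of this simplex fixes the vertex $1$, so it lies in $G$. It lies between the pointwise and setwise stabilizers of $S$. It therefore has finite index in the setwise stabilizer and is of type $F_\infty$.

By (c), $Br(X)\rtimes G$ is of type $F_m$ for every $m$. ∎

**The groups $F$ and $T$.** Brown [Bro] proved that $T$ and the Higman–Thompson groups $F_{n,r}$, including $F$ and the ternary group $F_3$, are of type $F_\infty$. The group $F$ is transitive on $k$-subsets of $D$, with stabilizers $F^{k+1}$. The group $T$ is transitive on $k$-subsets of $D\cup\{0\}$, and for $k\ge1$ the stabilizers contain $F^k$ with finite index. So Theorem 6.1 applies to both.

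**The group $\vec F$.** Golan and Sapir [GS] proved that $\vec F\cong F_3$. We need the isomorphism at the level of actions, so we include the argument.

Call a binary tree *ternary* if it is built from copies of the tree with leaf addresses $0,10,11$. A tree is ternary if and only if its word is alternating of odd length. The forward direction is immediate.

For the converse, take a nontrivial tree with such a word. Its left subtree has odd length, because its right subtree begins with the opposite sign. So the right subtree has even length and splits again. By the same reasoning, both of its subtrees have odd length. Induction completes the argument.

Given any tree, split every leaf that has the same sign as the next leaf, and split the last leaf if it is negative. The resulting word is alternating of odd length. This operation depends only on the word, so $\vec F$ consists exactly of the elements represented by pairs of ternary trees.

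Consider the homeomorphism of $[0,1]$ that replaces the ternary digits $0,1,2$ by the binary strings $0,10,11$. By the above, it conjugates $F_3$ to $\vec F$ and maps the triadic rationals in $(0,1)$ onto $D$.

An interval with triadic endpoints is a union of $r$ standard triadic intervals. The parity of $r$ is determined by the parities of the numerators of the endpoints, and $r$ can always be increased by $2$. So two increasing $k$-tuples with the same parities lie in the same $F_3$-orbit. There are thus at most $2^k$ orbits. The stabilizer of a $k$-subset is a product of $k+1$ groups $F_{3,r}$, so it is of type $F_\infty$. By Theorem 6.1, $B_{\vec F}$ is of type $F_\infty$.

**The number of generators.** The presentation
$$\vec F=\langle g_0,g_1,\dots\mid g_ng_l=g_lg_{n+2}\ \ (l<n)\rangle$$
shows that $\vec F$ is generated by $g_0,g_1,g_2$ and has abelianization $\mathbb Z^3$. Together with the exponent sum of braids, this gives a surjection $B_{\vec F}\to\mathbb Z^4$. So at least four generators are needed.

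Let $H=\langle g_0,g_1,g_2,\sigma_{\frac12\frac34}\rangle$. By [LW, Proposition 6.3], $\vec F$ is transitive on pairs $a<b$ with $a$ positive and $b$ negative. So $H$ contains $\sigma_{ab}$ for all such pairs. By (2), any two of $\sigma_{ab},\sigma_{bc},\sigma_{ac}$ generate the third.

If $a<b$ are both positive, choose a negative point $c>b$ to obtain $\sigma_{ab}\in H$. If $b<c$ and $b$ is negative, choose a positive point $a<b$ to obtain $\sigma_{bc}\in H$. Thus $H$ contains every band generator, and $H=B_{\vec F}$. This proves Theorem D. ∎
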